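\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\RR{\mathcal{R}}
\def\Lap{\mathcal{L}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\ep{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A two-sided Katznelson--Tzafriri theorem]{A two-sided Katznelson--Tzafriri theorem for algebras of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space, and suppose that $A$ has a bounded calculus for analytic Besov functions. We determine exactly which of these functions $f$ satisfy $\|T(t)f(A)\|\to0$, assuming nothing about $f$ or the resolvent at infinity. The criterion follows from upper and lower bounds for $\|T(t)f(A)\|$ which hold for every $t>0$ and extend to larger algebras. We also find the value of the limit for contraction semigroups on Hilbert spaces, and we characterise polynomial decay.
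\end{abstract}

\maketitle

\section{Introduction}

The theorem of Katznelson and Tzafriri \cite{KT} says that $\|T^nf(T)\|\to0$ whenever $T$ is a power-bounded operator and $f$ is an absolutely convergent power series which is of spectral synthesis for the unitary spectrum of $T$. Esterle, Strouse and Zouakia \cite{ESZ} and V\~u \cite{Vu} found the counterpart for a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ with generator $-A$: one has
\begin{equation}\label{decay}
\lim_{t\to\infty}\|T(t)f(A)\|=0
\end{equation}
if $f$ belongs to the algebra $\Lap L^1$ of Laplace transforms of integrable functions and is of spectral synthesis for $\sigma(A)\cap i\R$. For arbitrary bounded semigroups spectral synthesis cannot be avoided; see \cite[Section~8]{CNV}. The history of the subject is described in \cite{BSs}.

On Hilbert spaces it is enough that $f\in\Lap L^1$ should vanish on $\sigma(A)\cap i\R$. This was shown by Seifert \cite{Sei1}, after L\'eka \cite{Lek} had treated the discrete case. Batty and Seifert then replaced the Hilbert space assumption by boundedness of the functional calculus for the algebra $\B$ of analytic Besov functions on the right half-plane $\C_+$. That calculus was constructed by Batty, Gomilko and Tomilov \cite{BGT,BGT2}, and it is available for all bounded semigroups on Hilbert spaces.

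\begin{theorem}[{\cite[Theorem~1.2]{BS}}]\label{old}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ and that $A$ has a bounded $\B$-calculus. Then \eqref{decay} holds for each $f\in\B$ which is zero on $\sigma(A)\cap i\R$ and tends to zero at infinity.
\end{theorem}

The same conclusion is obtained in \cite[Theorem~2.1]{BS} for functions in the closure of $\Lap L^1$ in a larger algebra $\A$, when $A$ has a bounded $\A$-calculus.

Decay of $f$ at infinity cannot simply be omitted from Theorem~\ref{old}, but it is far from necessary. It excludes the functions $1$, $z/(1+z)$ and $1-e^{-z}$, for instance. Batty, Chill and Tomilov \cite[Theorem~6.14]{BCT} placed a condition at infinity on $A$ instead. They proved \eqref{decay} for Laplace transforms $f$ of bounded measures which vanish on $\sigma(A)\cap i\R$, provided that the space is a Hilbert space, $\sigma(A)\cap i\R$ is a compact set of spectral synthesis, and $\|(A-i\b)^{-1}\|$ is bounded for large $|\b|$. Seifert \cite{Sei2} extended this to asymptotically analytic semigroups on Banach spaces, and he asked in \cite[Remark~1.3]{Sei2} whether spectral synthesis is needed in the Hilbert space result.

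We show that the separate conditions on $f$ and on $A$ can be replaced by a single joint condition, which is necessary and sufficient. It involves $R$-boundedness, whose definition is recalled in Section~\ref{setting}.

\begin{theorem}\label{KTB}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space and that $A$ has a bounded $\B$-calculus. For every $f\in\B$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\lim_{t\to\infty}\|T(t)f(A)\|=0$.
\item For each $\ep>0$, the set $\{z\in i\R:|f(z)|\ge\ep\}$ is disjoint from $\sigma(A)$, and the resolvent of $A$ is $R$-bounded on it.
\end{enumerate}
\end{theorem}

A resolvent is $R$-bounded on every compact subset of its domain, so this contains Theorem~\ref{old}. For $f=1$ it says that the semigroup is exponentially stable if and only if the resolvent exists and is $R$-bounded on $i\R$, so it also contains the Gearhart--Pr\"uss theorem for bounded semigroups. A related form of the latter, for $\gamma$-bounded semigroups on $K$-convex spaces, is due to Arnold \cite{Arn}. We shall see that $R$-boundedness cannot be weakened to boundedness, even on subspaces of reflexive Lebesgue spaces.

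On Hilbert spaces the two notions agree, and we obtain a more precise statement. Here and below, $\|(A-i\b)^{-1}\|=\infty$ if $i\b\in\sigma(A)$, and $\sup\emptyset=0$.

\begin{corollary}\label{KTH}
Suppose that $-A$ generates a $C_0$-semigroup on a Hilbert space, with $\|T(t)\|\le M$ for $t\ge0$. Let $f\in\B$, and put
\[
\nu=\lim_{s\to\infty}\,\sup\big\{|f(i\b)|:\b\in\R,\ \|(A-i\b)^{-1}\|>s\big\}.
\]
Then
\[
\nu\le\inf_{t\ge0}\|T(t)f(A)\|\le\limsup_{t\to\infty}\|T(t)f(A)\|\le M^2\nu .
\]
In particular, $\|T(t)f(A)\|\to\nu$ if the semigroup is contractive.
\end{corollary}

If the resolvent is bounded on $i\R$ near infinity, then $\nu$ is the supremum of $|f|$ over $\sigma(A)\cap i\R$. Hence spectral synthesis can be removed from \cite[Theorem~6.14]{BCT}, which answers the question above. For contraction semigroups and $f\in\Lap L^1$, the value of the limit was found by Zarrabi \cite{Zar}.

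Both results are consequences of Theorem~\ref{main}. It applies to the closure of $\B$, rather than that of $\Lap L^1$, in any of the algebras $\A$ considered in \cite{BS}, and it estimates $\|T(t)f(A)\|$ from both sides at each time $t$. Rates of decay have been studied extensively for particular functions $f$, when the resolvent is singular only at zero or at infinity \cite{BCT,BD,BT,RSS,Sei2}. Here the boundary spectrum is arbitrary.

Theorem~\ref{main} is stated in Section~\ref{setting} and proved in Section~\ref{proof}. In contrast to \cite{BS}, the proof does not use limit isometries. The upper bound combines an approximate inversion formula with a randomisation argument modelled on that of Kalton and Weis \cite{KW} for the $H^\infty$-calculus. The lower bound develops the method by which resolvent estimates are derived from decay in \cite{BD} and \cite[Theorem~6.10]{BCT}. Section~\ref{exs} contains applications and a counterexample.

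\section{The setting and the main result}\label{setting}

The Banach algebra $\B$ consists of the bounded holomorphic functions $f$ on $\C_+$ for which
\[
\|f\|_\B:=\|f\|_\infty+\int_0^\infty\sup_{\b\in\R}|f'(\a+i\b)|\,d\a<\infty.
\]
Its elements extend to uniformly continuous functions on $\overline{\C_+}$. It contains the Laplace transform $\Lap\mu$ of each bounded measure $\mu$ on $\R_+$, and in particular the functions $e_t(z)=e^{-tz}$ for $t\ge0$ and $r_\l(z)=(\l+z)^{-1}$ for $\l\in\C_+$. We have $\|r_\l\|_\B=2/\Re\l$.

Let $\B^1=\{g\in\B:g'\in\B\}$. For $\a>0$, Cauchy's inequalities and the formula $g(z+\a)-g(z)=\int_0^\a g'(z+s)\,ds$ give
\begin{align}
\|h^{(j)}(\cdot+\a)\|_\B&\le C_j\a^{-j}\|h\|_\B, && h\in\B,\ j\ge0,\label{cauchy}\\
\|g(\cdot+\a)-g\|_\B&\le\a\|g'\|_\B, && g\in\B^1.\label{shift}
\end{align}
If $h\in\B$, then $h(\cdot+\a)\to h$ in $\B$ as $\a\to0+$. This follows from uniform continuity and dominated convergence, because $\sup_\b|h'(s+i\b)|$ is non-increasing in $s$. Thus $\B^1$ is dense in $\B$.

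Throughout, $\A$ is a Banach algebra of functions with continuous inclusions $\B\subseteq\A\subseteq H^\infty(\C_+)$, and $\A_*$ is the closure of $\B$ in $\A$. Functions in $\A_*$ are continuous on $\overline{\C_+}$. We measure the smoothness of $f\in\A_*$ by
\[
\omega_f(\delta):=\inf\big\{\|f-g\|_\A+\delta\|g'\|_\B:g\in\B^1\big\},\qquad\delta>0.
\]
Then $\omega_f(\delta)\to0$ as $\delta\to0+$, and $\omega_f(\delta)\le\delta\|f'\|_\B$ if $f\in\B^1$.

Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X\ne\{0\}$, and let $M=\sup_{t\ge0}\|T(t)\|$. A \emph{bounded $\A$-calculus} for $A$ is a bounded algebra homomorphism $f\mapsto f(A)$ from $\A$ into $L(X)$ with $r_\l(A)=(\l+A)^{-1}$ for $\l\in\C_+$. It restricts to a bounded $\B$-calculus. We use the following facts from \cite[Section~4]{BGT} and \cite[Theorems~6.1 and~6.2]{BGT2}. A bounded $\B$-calculus for $A$ exists if and only if there is a constant $\gamma_A$ such that
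\begin{equation}\label{GSF}
\a\int_\R\big|\langle(\a+i\b+A)^{-2}x,x^*\rangle\big|\,d\b\le\gamma_A\|x\|\,\|x^*\|
\end{equation}
for all $\a>0$, $x\in X$ and $x^*\in X^*$. This is always so when $X$ is a Hilbert space. The $\B$-calculus is unique, and $(\Lap\mu)(A)x=\int_{\R_+}T(s)x\,d\mu(s)$ for each bounded measure $\mu$. In particular, $e_t(A)=T(t)$.

Let $(\xi_j)$ be independent random variables, uniformly distributed on the unit circle. The \emph{$R$-bound} $\RR(\mathcal S)$ of a set $\mathcal S\subseteq L(X)$ is the least $C\in[0,\infty]$ such that
\[
\Big(\E\Big\|\sum_j\xi_jS_jx_j\Big\|^2\Big)^{1/2}\le C\Big(\E\Big\|\sum_j\xi_jx_j\Big\|^2\Big)^{1/2}
\]
for all finite families of operators $S_j\in\mathcal S$ and vectors $x_j\in X$. The set is \emph{$R$-bounded} if $\RR(\mathcal S)<\infty$. On a Hilbert space, $\RR(\mathcal S)=\sup_{S\in\mathcal S}\|S\|$. In general, $R$-bounds are subadditive under sums and unions and submultiplicative under products. They do not increase when the operators are multiplied by scalars of modulus at most $1$, by Kahane's contraction principle. We refer to \cite[Section~8.1]{HNVW} for these facts. The contraction principle and Minkowski's inequality also show that, for $Q\in L(X)$ and scalars $a_{j,\b}$ and measurable functions $u_\b$ with $|a_{j,\b}|\le a_j$ and $|u_\b|\le u\in L^1(\R_+)$,
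\begin{align}
\RR\Big\{\sum_{j\ge0}a_{j,\b}Q^j\Big\}_\b&\le\sum_{j\ge0}a_j\|Q\|^j,\label{Rsum}\\
\RR\Big\{\int_0^\infty u_\b(s)T(s)Q\,ds\Big\}_\b&\le\int_0^\infty u(s)\|T(s)Q\|\,ds.\label{Rint}
\end{align}
Here the right-hand side of \eqref{Rsum} is assumed to be finite, and operator integrals are taken in the strong sense. By \eqref{Rsum}, the Neumann series and a finite covering, the resolvent of $A$ is $R$-bounded on compact subsets of the resolvent set.

For a bounded continuous function $f$ on $i\R$ and $\ep>0$, define
\begin{gather*}
E_f(\ep):=\{\b\in\R:|f(i\b)|\ge\ep\},\\
m_f(\ep):=\RR\{(A-i\b)^{-1}:\b\in E_f(\ep)\},
\end{gather*}
where $m_f(\ep)=\infty$ if $iE_f(\ep)$ meets $\sigma(A)$. The function $m_f$ is non-increasing, and it is zero for $\ep>\|f\|_\infty$. We shall use its generalised inverse
\[
N_f(t):=\inf\{\ep>0:m_f(\ep)\le t\},\qquad t>0,
\]
and the number
\[
\nu_A(f):=\lim_{t\to\infty}N_f(t)=\inf\{\ep>0:m_f(\ep)<\infty\}.
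\]
Condition (ii) of Theorem~\ref{KTB} says that $\nu_A(f)=0$. If $X$ is a Hilbert space, then
\[
N_f(t)=\sup\big\{|f(i\b)|:\|(A-i\b)^{-1}\|>t\big\},
\]
so $\nu_A(f)$ is the number $\nu$ in Corollary~\ref{KTH}. Thus Theorem~\ref{KTB} and Corollary~\ref{KTH} follow on taking $\A=\B$ in part (a) of our main result.

\begin{theorem}\label{main}
Suppose that $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$ and that $A$ has a bounded $\A$-calculus. Let $f\in\A_*$.
\begin{enumerate}[\rm(a)]
\item We have
\[
\nu_A(f)\le\inf_{t\ge0}\|T(t)f(A)\|\le\limsup_{t\to\infty}\|T(t)f(A)\|\le4M\gamma_A^2\,\nu_A(f).
\]
If $X$ is a Hilbert space, then $4M\gamma_A^2$ may be replaced by $M^2$.
\item For each integer $n\ge1$ there is a constant $C$, independent of $f$, such that, for all $t>0$,
\begin{align}
\|T(t)f(A)\|&\ge\tfrac12N_f(6M^3t)-C\omega_f(1/t),\label{lower}\\
\|T(t)f(A)\|&\le C\int_0^1s^{n-1}N_f(st)\,ds+C\omega_f(1/t).\label{upper}
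\end{align}
\end{enumerate}
\end{theorem}

\section{The proof of Theorem \ref{main}}\label{proof}

In this section $A$ and $\A$ are as in Theorem~\ref{main}, and $K\ge1$ is a common bound for the norms of the $\A$-calculus and of the inclusions $\B\subseteq\A\subseteq H^\infty(\C_+)$. For $\a>0$ and $\b\in\R$, put
\[
P_\a(\b):=\a(\a-i\b+A)^{-1}=\a\int_0^\infty e^{-\a s}e^{i\b s}T(s)\,ds.
\]
By \eqref{Rint},
\begin{equation}\label{RP}
\RR\{P_\a(\b):\b\in\R\}\le M.
\end{equation}

We begin by showing that an $R$-bounded factor can be inserted into \eqref{GSF}, at the price of raising the power of the resolvent.

\begin{lemma}\label{lem1}
Let $\a>0$, let $E\subseteq\R$ be closed, and let $S:E\to L(X)$ be a continuous function whose values commute with the resolvent of $A$. Then, for all unit vectors $x\in X$ and $x^*\in X^*$,
\[
\frac1\a\int_E\big|\langle S(\b)P_\a(\b)^4x,x^*\rangle\big|\,d\b\le4\gamma_A^2\,\RR(S(E)).
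\]
\end{lemma}

\begin{proof}
Fix $\theta\in[0,\a)$, and put $\b_j=\theta+j\a$ and $U_j=P_\a(\b_j)^2$ for $j\in\Z$. The open discs with centres $\a-i\b_j$ and radius $\a/2$ are disjoint, and they lie in the strip $\a/2<\Re\l<3\a/2$. Applying the mean value property on these discs to $F(\l)=\langle(\l+A)^{-2}x,x^*\rangle$, and then using \eqref{GSF}, we obtain
\[
\sum_{j\in\Z}|\langle U_jx,x^*\rangle|\le\frac4\pi\int_{\a/2}^{3\a/2}\!\int_\R|F(s+i\b)|\,d\b\,ds\le\frac{4\log3}{\pi}\gamma_A\le2\gamma_A.
\]
This holds for all unit vectors $x$ and $x^*$. Hence $\|\sum_ja_jU_j\|\le2\gamma_A$ for every finite sum with $|a_j|\le1$.

Let $J$ be a finite set of integers $j$ with $\b_j\in E$. For suitable unimodular numbers $a_j$,
\begin{align*}
\sum_{j\in J}|\langle S(\b_j)U_j^2x,x^*\rangle|
&=\E\Big\langle\Big(\sum_{j\in J}a_j\overline{\xi_j}U_j\Big)\sum_{l\in J}\xi_lS(\b_l)U_lx,\,x^*\Big\rangle\\
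&\le2\gamma_A\,\RR(S(E))\Big(\E\Big\|\sum_{l\in J}\xi_lU_lx\Big\|^2\Big)^{1/2}\\
&\le4\gamma_A^2\,\RR(S(E)).
\end{align*}
The same bound therefore holds for the sum over all $j$ with $\b_j\in E$. Averaging over $\theta\in[0,\a)$ completes the proof.
\end{proof}

If $i\b\notin\sigma(A)$, then $P_\a(\b)=\a(I-P_\a(\b))(A-i\b)^{-1}$. Together with \eqref{RP}, this gives $\RR\{P_\a(\b):\b\in E_f(\ep)\}\le2M\a\,m_f(\ep)$. So Lemma~\ref{lem1}, with $S(\b)=P_\a(\b)^n$, shows that
\begin{align}
\frac1\a\int_\R\big|\langle P_\a(\b)^{n+4}x,x^*\rangle\big|\,d\b&\le4\gamma_A^2M^n,\label{all}\\
\frac1\a\int_{E_f(\ep)}\big|\langle P_\a(\b)^{n+4}x,x^*\rangle\big|\,d\b&\le4\gamma_A^2M^n\min\{1,2\a\,m_f(\ep)\}^n\label{level}
\end{align}
for $n\ge1$ and unit vectors $x$ and $x^*$.

Next we express $T(t)f(A)$, up to a small error, in terms of the boundary values of $f$. Let
\[
c_k:=\frac{k!\,e^k}{2\pi k^k}.
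\]

\begin{lemma}\label{lem2}
For each integer $k\ge4$ there is a constant $C$ with the following property. If $f\in\A_*$, $t>0$, $\a=k/t$, and $x\in X$ and $x^*\in X^*$ are unit vectors, then
\[
\Big|\langle T(t)f(A)x,x^*\rangle-\frac{c_k}\a\int_\R e^{-i\b t}f(i\b)\langle P_\a(\b)^{k+1}x,x^*\rangle\,d\b\Big|\le C\omega_f(1/t).
\]
\end{lemma}

\begin{proof}
For $h\in\B$, write $h^{(k)}(A+\a)$ for the image of $h^{(k)}(\cdot+\a)$ under the $\B$-calculus. We claim that
\begin{multline}\label{rep}
\frac1{2\pi}\int_\R h(i\b)\langle(\a-i\b+A)^{-k-1}x,x^*\rangle\,d\b\\
=\frac{(-1)^k}{k!}\langle h^{(k)}(A+\a)x,x^*\rangle.
\end{multline}
By Cauchy's formula,
\[
\frac1{2\pi}\int_\R h(i\b)\,r_{\a-i\b}(z)^{k+1}\,d\b=\frac{(-1)^k}{k!}h^{(k)}(z+\a),\qquad z\in\C_+.
\]
The map $\b\mapsto r_{\a-i\b}$ is bounded and continuous from $\R$ to $\B$. So if $h$ is integrable over $i\R$, the left-hand side is a Bochner integral in $\B$, and \eqref{rep} follows by applying the calculus.

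For general $h$, apply this to $hv_l$, where $v_l=l^2r_l^2$, and let $l\to\infty$. On $i\R$ we have $|v_l|\le1$ and $v_l\to1$ pointwise, so the left-hand sides of \eqref{rep} converge as required, by \eqref{all} and dominated convergence. On the right we use Leibniz's rule and \eqref{cauchy}. The terms containing a derivative of $v_l$ tend to zero in norm, since $\|v_l^{(j)}(\cdot+\a)\|_\B=O(l^{-j})$. The remaining term is $l^2(l+\a+A)^{-2}h^{(k)}(A+\a)$, which converges strongly to $h^{(k)}(A+\a)$. This proves \eqref{rep}.

Now let $g\in\B^1$, and take $h=e_tg$. Then
\[
(-1)^kh^{(k)}(\cdot+\a)=t^ke^{-\a t}e_t\tilde g,\quad\text{where}\quad\tilde g=\sum_{j=0}^k\binom kj(-t)^{-j}g^{(j)}(\cdot+\a).
\]
Since $\a t=k$, \eqref{rep} becomes
\[
\langle T(t)\tilde g(A)x,x^*\rangle=\frac{c_k}\a\int_\R e^{-i\b t}g(i\b)\langle P_\a(\b)^{k+1}x,x^*\rangle\,d\b.
\]
By \eqref{shift}, and \eqref{cauchy} applied to $g'$, we have $\|\tilde g-g\|_\B\le C't^{-1}\|g'\|_\B$, where $C'$ depends only on $k$. Hence replacing $\tilde g$ by $f$ changes the left-hand side by at most $MK(\|f-g\|_\A+KC't^{-1}\|g'\|_\B)$. By \eqref{all}, replacing $g$ by $f$ changes the right-hand side by at most $4c_k\gamma_A^2M^{k-3}K\|f-g\|_\A$. It remains to take the infimum over $g$.
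\end{proof}

For the lower bounds we construct the resolvent at those points of $i\R$ where a smooth function $h$ is larger in modulus than $\|T(t)h(A)\|$.

\begin{lemma}\label{lem3}
Let $g\in\B^1$, $\a>0$ and $t\ge0$. Put $h=g(\cdot+\a)$ and $\eta=\|T(t)h(A)\|$. Then
\[
m_h(\ep)\le\frac{2M^2}\a+\frac{M^3t\ep+2M^2\|g'\|_\infty}{\ep-\eta},\qquad\ep>\eta.
\]
\end{lemma}

\begin{proof}
All $R$-bounds in this proof are taken over $\b\in E_h(\ep)$, and we abbreviate $P_\a(\b)$ to $P_\b$. Define
\[
\varphi_\b(z)=\frac{\a^2}{(\a-i\b+z)^2}\cdot\frac{h(z)-h(i\b)}{z-i\b},\qquad\Re z>-\a.
\]
The second factor is holomorphic and bounded by $\|g'\|_\infty$ on this half-plane. By Fubini's theorem and Cauchy's formula, $\varphi_\b=\Lap u_\b$ on $\C_+$, where
\[
u_\b(s)=\frac1{2\pi i}\int_{\Re z=-\a/2}e^{sz}\varphi_\b(z)\,dz,\qquad|u_\b(s)|\le\a\|g'\|_\infty e^{-\a s/2}.
\]
Let $J_\b=\int_0^te^{i\b s}T(s)\,ds$. It follows from \eqref{Rint} that
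\begin{equation}\label{R1}
\RR\{\varphi_\b(A)\}\le2M\|g'\|_\infty,\qquad\RR\{J_\b\}\le Mt.
\end{equation}

The operators $P_\b$, $J_\b$ and $\varphi_\b(A)$ map $X$ into the domain of $A$, and
\begin{equation}\label{ids}
\begin{aligned}
(A-i\b)(P_\b+P_\b^2)&=\a(I-P_\b^2),\\
(A-i\b)J_\b&=I-e^{i\b t}T(t),\\
(A-i\b)\varphi_\b(A)&=P_\b^2\,(h(A)-h(i\b)).
\end{aligned}
\end{equation}
The first two identities are standard. The statements about $\varphi_\b(A)$ are obtained by applying the calculus to the identity
\[
\varphi_\b=r_{\a-i\b}\big(\a\varphi_\b+\a^2r_{\a-i\b}^2(h-h(i\b))\big).
\]

Let $D_\b=h(i\b)-e^{i\b t}T(t)h(A)$. Since $|h(i\b)|\ge\ep>\eta$, this operator is invertible. Applying \eqref{Rsum} to its Neumann series gives
\begin{equation}\label{R2}
\RR\{D_\b^{-1}\}\le\frac1{\ep-\eta},\qquad\RR\{h(i\b)D_\b^{-1}\}\le\frac\ep{\ep-\eta}.
\end{equation}
Now put
\begin{gather*}
W_\b=h(i\b)J_\b P_\b^2-e^{i\b t}\varphi_\b(A)T(t),\\
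S_\b=\a^{-1}(P_\b+P_\b^2)+W_\b D_\b^{-1}.
\end{gather*}
By \eqref{ids}, $(A-i\b)W_\b=P_\b^2D_\b$, and therefore $(A-i\b)S_\b=I$. As $S_\b$ commutes with the resolvent of $A$, it is also a left inverse of $A-i\b$. Thus $i\b\notin\sigma(A)$ and $(A-i\b)^{-1}=S_\b$. The estimate for $\RR\{S_\b\}$ follows from \eqref{RP}, \eqref{R1} and \eqref{R2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bounds. Let $g$, $\a$, $t$, $h$ and $\eta$ be as in Lemma~\ref{lem3}, and put $d=\|f-g\|_\A+\a\|g'\|_\B$. By \eqref{shift}, $\|f-h\|_\A\le Kd$. Hence
\[
\eta\le\eta_1:=\|T(t)f(A)\|+MK^2d.
\]
Moreover $\|f-h\|_\infty\le K^2d$, so $E_f(\ep+K^2d)\subseteq E_h(\ep)$ and
\begin{equation}\label{compare}
m_f(\ep+K^2d)\le m_h(\ep),\qquad\ep>0.
\end{equation}
By Lemma~\ref{lem3} the right-hand side is finite for $\ep>\eta_1$. Consequently $\nu_A(f)\le\|T(t)f(A)\|+2MK^2d$. Taking the infimum over $g$ and then letting $\a\to0+$, we obtain the first inequality in (a).

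Next let $t>0$, $\a=1/t$ and $\ep>2\eta_1$. Then $\ep-\eta\ge\ep/2$ and $\|g'\|_\infty\le td\le t\ep/2$, so Lemma~\ref{lem3} gives
\[
m_h(\ep)\le2M^2t+2M^3t+2M^2t\le6M^3t.
\]
By \eqref{compare},
\[
N_f(6M^3t)\le2\eta_1+K^2d\le2\|T(t)f(A)\|+3MK^2d.
\]
The infimum of $d$ over $g$ is $\omega_f(1/t)$, and \eqref{lower} follows.

We turn to the upper bounds. Let $n\ge1$, $k=n+3$ and $\a=k/t$. Since $|f(i\b)|=\int_0^\infty1_{E_f(\ep)}(\b)\,d\ep$, Lemma~\ref{lem2}, Tonelli's theorem and \eqref{level} show that
\begin{multline}\label{key}
\|T(t)f(A)\|\le4c_k\gamma_A^2M^n\int_0^{\|f\|_\infty}\min\Big\{1,\frac{2k\,m_f(\ep)}t\Big\}^n\,d\ep\\
+C\omega_f(1/t).
\end{multline}
As $t\to\infty$, the integral tends to $\nu_A(f)$, by dominated convergence. Taking $n=1$ and noting that $c_4<1$, we obtain the last inequality in (a).

For $\tau>0$, the set $\{\ep>0:m_f(\ep)>\tau\}$ has measure $N_f(\tau)$. Therefore
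\begin{align*}
\int_0^\infty\min\{1,m_f(\ep)/t\}^n\,d\ep&=\int_0^\infty\!\!\int_0^1ns^{n-1}1_{\{m_f(\ep)>st\}}\,ds\,d\ep\\
&=n\int_0^1s^{n-1}N_f(st)\,ds.
\end{align*}
The integral in \eqref{key} is at most $(2k)^n$ times this quantity, and so \eqref{upper} holds.

Finally, suppose that $X$ is a Hilbert space. Let $l\ge2$, $k=2l+1$ and $\a=k/t$. For a unit vector $x$,
\[
P_\a(\b)^{l+1}x=\frac{\a^{l+1}}{l!}\int_0^\infty s^le^{-\a s}e^{i\b s}T(s)x\,ds,
\]
so Plancherel's theorem gives
\begin{align*}
\frac1\a\int_\R\|P_\a(\b)^{l+1}x\|^2\,d\b&\le\frac{2\pi M^2\a^{2l+1}}{(l!)^2}\int_0^\infty s^{2l}e^{-2\a s}\,ds\\
&=\frac{\pi M^2}{4^l}\binom{2l}l.
\end{align*}
The adjoint operators satisfy the same estimate. By the Cauchy--Schwarz inequality, the last expression is also a bound for $\a^{-1}\int_\R|\langle P_\a(\b)^{k+1}x,y\rangle|\,d\b$ when $\|y\|=1$. Let $\ep>\nu_A(f)$, and split the integral in Lemma~\ref{lem2} into the parts over $E_f(\ep)$ and its complement. By \eqref{level}, the contribution of the first part tends to zero as $t\to\infty$, uniformly over unit vectors. In the second part $|f(i\b)|<\ep$. Hence
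\[
\limsup_{t\to\infty}\|T(t)f(A)\|\le\ep M^2\cdot\pi c_{2l+1}\cdot4^{-l}\binom{2l}l.
\]
By Stirling's formula, $\pi c_{2l+1}\sim(\pi l)^{1/2}$ and $4^{-l}\binom{2l}l\sim(\pi l)^{-1/2}$. Letting $l\to\infty$ and then $\ep\to\nu_A(f)$ gives the bound $M^2\nu_A(f)$.
\end{proof}

\begin{rems}
(a) Suppose that $f(i\b)\to0$ as $|\b|\to\infty$, or that the resolvent exists and is $R$-bounded on $\{i\b:|\b|\ge b\}$ for some $b$. Then
\[
\nu_A(f)=\sup\{|f(z)|:z\in\sigma(A)\cap i\R\}.
\]
Indeed, if $\ep$ is less than the supremum, then $iE_f(\ep)$ meets $\sigma(A)$. If $\ep$ is greater, then $iE_f(\ep)$ is a closed subset of the resolvent set, and it is either compact or the union of a compact set and a set on which the resolvent is $R$-bounded. Functions in the closure of $\Lap L^1$ in $\A$ belong to $\A_*$ and vanish at infinity. So \cite[Theorem~2.1]{BS} is contained in the case of Theorem~\ref{main}(a) where this supremum is zero.

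\smallskip
\noindent(b) The method also applies to any $Q\in L(X)$ which commutes with the semigroup. Lemma~\ref{lem2} has no error term when $f=1$. Taking $k=4$, and using Lemma~\ref{lem1} with $S(\b)=P_\a(\b)Q$ and then \eqref{Rint}, we obtain
\[
\|T(t)Q\|\le4\gamma_A^2\,\RR\{P_\a(\b)Q:\b\in\R\}\le4\gamma_A^2\,\a\int_0^\infty e^{-\a s}\|T(s)Q\|\,ds
\]
for $\a=4/t$. Thus $\|T(t)Q\|\to0$ if and only if this $R$-bound tends to zero as $\a\to0+$. This is a Banach space counterpart of the ergodic criteria in \cite{Lek,Sei1}.
\end{rems}

\section{Examples}\label{exs}

We first consider two choices of $\A$ when $X$ is a Hilbert space. Arnold, Le Merdy and Zadeh \cite{ALMZ} constructed an algebra $\A_S(\C_+)$ for which the negative generator of every bounded $C_0$-semigroup on $X$ has a bounded calculus. With the constants adjoined, it contains $\B$; see \cite[Section~4]{BS}. By Theorem~\ref{main}, Corollary~\ref{KTH} holds for all $f$ in the closure of $\B$ in that algebra.

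For a contraction semigroup, Sz.-Nagy's dilation theorem provides a calculus for the algebra $\A$ of all bounded, uniformly continuous, holomorphic functions on $\C_+$, with the supremum norm. If $f\in\A$, then $e_1f(\cdot+\delta)\in\B$ for $\delta>0$, so $e_1f\in\A_*$. Since $|e_1f|=|f|$ on $i\R$, Theorem~\ref{main}(a) shows that
\[
\lim_{t\to\infty}\|T(t)f(A)\|=\nu_A(f),\qquad f\in\A.
\]

We return to Banach spaces. For polynomial rates, the two estimates in Theorem~\ref{main}(b) match.

\begin{corollary}\label{poly}
In the setting of Theorem~\ref{main}, let $0<a\le1$ and suppose that $\omega_f(\delta)=O(\delta^a)$ as $\delta\to0+$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\|T(t)f(A)\|=O(t^{-a})$ as $t\to\infty$.
\item $m_f(\ep)=O(\ep^{-1/a})$ as $\ep\to0+$.
\end{enumerate}
On a Hilbert space, they hold if and only if there is a constant $C$ such that $\|(A-i\b)^{-1}\|\le C|f(i\b)|^{-1/a}$ whenever $f(i\b)\ne0$.
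\end{corollary}

\begin{proof}
Since $N_f$ is bounded, (ii) is equivalent to $\sup_{t>0}t^aN_f(t)<\infty$. This follows from (i) by \eqref{lower}, and it implies (i) by \eqref{upper} with $n=2$. The last statement is a reformulation of (ii), because $f$ is bounded.
\end{proof}

The assumption on $\omega_f$ holds for every $a\le1$ if $f\in\B^1$. For $a<1$ it also holds if $f\in\B$ satisfies the H\"older condition $|f'(z)|\le C(\Re z)^{a-1}$. In that case Cauchy's inequality gives $\|f'(\cdot+s)\|_\B=O(s^{a-1})$, and one may take $g=f(\cdot+\delta)$ in the definition of $\omega_f(\delta)$.

For example, let $f(z)=(1+z)^{-b}$, where $b>0$, and let $a=1$. If $A$ has a bounded $\B$-calculus, we find that $\|T(t)(1+A)^{-b}\|=O(t^{-1})$ if and only if $\sigma(A)\cap i\R$ is empty and
\[
\RR\{(A-i\b)^{-1}:|\b|\le s\}=O(s^b),\qquad s\to\infty.
\]
On Hilbert spaces this is the theorem of Borichev and Tomilov \cite{BT}. Rozendaal and Veraar \cite{RV} have used $R$-bounds to obtain polynomial decay on Banach spaces without assuming a functional calculus, but with a loss in the exponent.

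Lastly, we show that Theorem~\ref{KTB} becomes false, already for $f=1$, if $R$-boundedness is replaced by boundedness. The use of translations on an intersection of two spaces goes back to Greiner, Voigt and Wolff \cite{GVW}. In order to secure \eqref{GSF}, we take the norms on the Fourier side.

\begin{proposition}
Let $1<r<\infty$ and $r\ne2$. There is a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ with generator $-A$, on a space isomorphic to a closed subspace of $L^r(\R)$, such that $A$ has a bounded $\B$-calculus and $\sup_{\b\in\R}\|(A-i\b)^{-1}\|<\infty$, but $\|T(t)\|\ge1$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $p=\min\{2,r\}$ and $q=\max\{2,r\}$. Let $\mathcal D$ be the space of restrictions to $[0,\infty)$ of functions in $C_c^\infty(\R)$. For $u\in\mathcal D$, the function $\Lap u$ is entire, and it is $O(|z|^{-1})$ in each right half-plane. Put $(F_\kappa u)(y)=\Lap u(-\kappa+iy)$ for $\kappa\in\{0,1\}$ and $y\in\R$, and let $X$ be the completion of $\mathcal D$ in the norm
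\[
\|u\|=\|F_0u\|_p+\|F_1u\|_q.
\]
We regard $X$ as a closed subspace of $L^p(\R)\oplus L^q(\R)$. This sum embeds isomorphically in $L^r(\R)$, since $L^2(\R)$ does.

Let $T(t)u=u(\cdot+t)$ for $u\in\mathcal D$. Let $\Pi$ be the Riesz projection, which corresponds under the Fourier transform to multiplication by $1_{\R_+}$. Then
\begin{equation}\label{toep}
F_\kappa T(t)u=e^{-\kappa t}\,\Pi(e^{ity}F_\kappa u).
\end{equation}
Since $\Pi$ is bounded on $L^p(\R)$ and $L^q(\R)$, the operators $T(t)$ extend to a bounded $C_0$-semigroup on $X$. For $\l\in\C_+$, the operator $(\l+A)^{-2}$ acts on the component with index $\kappa$ by $G\mapsto\Pi((\l+\kappa-iy)^{-2}G)$. Each $x^*\in X^*$ extends to $L^p(\R)\oplus L^q(\R)$ with the same norm, and
\[
\int_\R|\a+i\b+\kappa-iy|^{-2}\,d\b\le\pi/\a.
\]
So \eqref{GSF} follows from Tonelli's theorem and H\"older's inequality, and $A$ has a bounded $\B$-calculus.

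Let $u\in\mathcal D$ and $\l\in\C_+$. Then $v=(\l+A)^{-1}u=\int_0^\infty e^{-\l t}u(\cdot+t)\,dt$ belongs to $\mathcal D$, and
\[
\Lap v(z)=\frac{\Lap u(z)-\Lap u(\l)}{\l-z}.
\]
In what follows, the constants $C$ are independent of $u$ and $\l$. Cauchy's formula on the line $\Re z=-1$ and H\"older's inequality show that $\Lap u$ and its derivative are bounded on $\overline{\C_+}$ by $C\|F_1u\|_q$. Hence
\[
|\Lap v(iy)|\le C\|u\|\min\{1,|\l-iy|^{-1}\},
\]
and so $\|F_0v\|_p\le C\|u\|$, because $p>1$. Integrating \eqref{toep} with $\kappa=1$ gives $\|F_1v\|_q\le C\|u\|$. Thus $(\l+A)^{-1}$ is bounded uniformly for $\l\in\C_+$. It follows that the resolvent exists and is bounded on $i\R$.

Now fix $t\ge0$ and a non-zero $\phi\in C_c^\infty(\R)$ with support in $(0,\infty)$. Let $w_j(s)=j\phi(js)$ and $u_j(s)=w_j(s-t)$ for $j\ge1$, so that $T(t)u_j=w_j$. Since $\Lap w_j(z)=\Lap\phi(z/j)$, we have $\|F_0w_j\|_p=j^{1/p}\|F_0\phi\|_p$ and $\|F_1w_j\|_q=O(j^{1/q})$. As $p<q$,
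\[
\|T(t)\|\ge\frac{\|w_j\|}{\|u_j\|}=\frac{\|F_0w_j\|_p+\|F_1w_j\|_q}{\|F_0w_j\|_p+e^t\|F_1w_j\|_q}\to1,\qquad j\to\infty.\qedhere
\]
\end{proof}

\end{document}
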